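\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\textbf{Corrections to scaling in the 3D Ising model:\\
a non-universal exponent in the MCRG method}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monte Carlo renormalization group (MCRG) estimates of the correction-to-scaling exponent of the 3D Ising model, $0.75(5)$ and $0.741(21)$, lie below the conformal bootstrap value $\omega\approx0.83$. We analyse, without truncation, the block-spin transformation from which they were obtained. It contains a parameter $w$. Under explicitly stated scaling assumptions, we prove that a critical fixed point branches off from the trivial one at $w_c=0.2387$. This fixed point is approached with the exponent $2\log_2 g(w)-1-\eta+\mathcal O((w-w_c)^2)$, where $g$ is an elementary function. The exponent is non-universal and vanishes at $w_c$. Hence, even an ideal MCRG calculation need not return $\omega$. Extrapolated to the value $w=0.4314$ used in the simulations, our formula gives $0.762$, with no fitted parameter. In the exactly solvable large-$N$ limit, the same formula is accurate to $0.07$ for all $w>w_c$.
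\end{abstract}

\section{Introduction}
\label{intro}

The critical exponents of the 3D Ising model have been determined by several independent methods. Among them are finite-size scaling of Monte Carlo (MC) data~\cite{Has}, the Monte Carlo renormalization group (MCRG)~\cite{Swendsen,Gupta,Blote,Ron} and the conformal bootstrap~\cite{SD,Reehorst,Chang}. The bootstrap is the most precise. It gives the spin dimension $\Delta=(1+\eta)/2=0.5181488023(33)$~\cite{Chang} and the correction-to-scaling exponent $\omega=0.82951(61)$~\cite{Reehorst}, in agreement with the MC value $0.832(6)$~\cite{Has}.

In the MCRG method, $\omega$ is identified with $-y_{T2}$, where $2^{y_{T2}}$ is the second eigenvalue of the linearized transformation in the even sector. The results are lower: about $0.7$ for the majority rule~\cite{Gupta} and $0.75(5)$ for a tunable rule~\cite{Ron}. Kaupu\v{z}s and Melnik~\cite{KM} extrapolated the data of~\cite{Ron} to $0.741(21)$. Their own MC fits for $L\le3456$ fell about two standard errors below $0.83$, and they took the agreement with MCRG as a sign that this deviation is real. They proposed more accurate MCRG simulations to decide the question, expecting these to converge to the true $\omega$.

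Here we show that this expectation fails in general. For the transformation of~\cite{Ron}, we construct a family of critical fixed points with an even irrelevant mode whose exponent depends on the blocking rule and can be arbitrarily small. We also calculate this exponent to leading order.

The mode is redundant in the sense of Wegner~\cite{Wegner}. The idea that a nonlinear transformation turns the marginal rescaling of the spin into such a mode is due to Bell and Wilson~\cite{BW}. Redundant operators have been observed in MCRG simulations~\cite{SG} and discussed in connection with the location of fixed points~\cite{FR}. Rigorous results on block-spin flows away from criticality are given in~\cite{Arz}. To our knowledge, the threshold, the construction of the fixed points and the formula for the exponent in the 3D Ising model are new. We do not improve the bootstrap value of $\omega$. Our result concerns what its MCRG estimates measure.

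\section{The block-spin transformation and the main result}
\label{sec:result}

We consider the Ising model on $\mathbb Z^3$ with
\begin{equation}
H/T=-\beta_c\sum_{\langle ij\rangle}\sigma_i\sigma_j\;,\qquad\sigma_i=\pm1\;,
\end{equation}
and denote its unique Gibbs state~\cite{ADS} by $\langle\cdot\rangle$. Distances are measured in the maximum norm, $\mathbf e$ is a unit lattice vector, and $a\asymp b$ means that $a/b$ lies between two positive constants.

The transformation used in~\cite{Blote,Ron} goes back to~\cite{KH}. Independently in each $2\times2\times2$ block, it draws a new spin $s'=\pm1$ with the probability
\begin{equation}
P(s'\,|\,s_1,\dots,s_8)=\frac{e^{ws'S}}{2\cosh(wS)}\;,\qquad S=s_1+\dots+s_8\;.
\label{eq:kernel}
\end{equation}
We start from $s^{(0)}_x=\pm\sigma_x$, with independent random signs of mean $t\in(0,1]$. The usual start is $t=1$. Choosing $t<1$ amounts to changing the first blocking step and does not affect the simulated model. The spins after $n$ steps are denoted by $s^{(n)}_x$, and
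\[
\Gamma_n(t)=\langle s^{(n)}_0s^{(n)}_{\mathbf e}\rangle
\]
is their nearest-neighbor correlation, averaged also over the random choices.

The mean of $s'$ is an odd symmetric function of eight Ising variables. Therefore
\begin{equation}
\tanh(wS)=a_1e_1+a_3e_3+a_5e_5+a_7e_7\equiv\Phi(s_1,\dots,s_8)\;,
\label{eq:Phi}
\end{equation}
where $e_k$ are the elementary symmetric polynomials. The coefficient $a_k$ is the uniform average of $s_1\cdots s_k\tanh(wS)$. With $\tau_j=\tanh(2jw)$, this gives
\begin{equation}
g(w)\equiv8a_1=\frac{14\tau_1+14\tau_2+6\tau_3+\tau_4}{16}\;,\qquad
a_3=\frac{2(\tau_3-3\tau_1)+(\tau_4-2\tau_2)}{128}\;.
\label{eq:g}
\end{equation}
Concavity of $\tanh$ implies $a_3<0$. The function $g$ increases from $0$ to $35/16$. We define
\begin{equation}
G=1+\delta=2^{-\Delta}g(w)\;,\qquad
\omega_0(w)=2\log_2G=2\log_2g(w)-1-\eta\;,
\label{eq:omega0}
\end{equation}
and let $w_c$ be the solution of $G=1$. The bootstrap value of $\Delta$ gives $w_c=0.2387$.

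Some notation is needed to state the assumptions. Let $V_n$ be the space of functions of the spins in $\Lambda_n=\{0,\dots,2^n-1\}^3$ that are odd under spin reversal. For $O\in V_n$, let $O^x$ be its translate by $2^nx$. The normalized block magnetization is
\[
\varphi_n=2^{n(\Delta-3)}\sum_{x\in\Lambda_n}\sigma_x\;.
\]
Let $\Lambda_n^R$ be the cube of $(2R+1)^3$ translates of $\Lambda_n$ centered on $\Lambda_n$. We set
\begin{equation}
\|O\|=\max_\xi\left(\langle O^2\rangle^\xi_{\Lambda_n}\right)^{1/2},\qquad
m_R(O)=\max_\xi\left|\langle O\rangle^\xi_{\Lambda_n^R}\right|,
\end{equation}
where $\xi$ runs over all fixed boundary configurations. Our assumptions are as follows.
\begin{itemize}
\item[(H1)] $\langle\sigma_0\sigma_x\rangle\asymp|x|^{-2\Delta}$ for $x\ne0$, with $0<\Delta<3/4$.
\item[(H2)] There is a function $\varepsilon(R)$, tending to zero as $R\to\infty$, with the following property. For every $n$ and every $O\in V_n$, there is a number $c_n(O)$ such that
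\[
m_R\big(O-c_n(O)\varphi_n\big)\le\varepsilon(R)\,(1+R)^{-\Delta}\,\|O\|\qquad\text{for all integers }R\ge0\;.
\]
\item[(H3)] For every finite $I\subset\mathbb Z^3$, the average $\langle\prod_{x\in I}\varphi_n^x\rangle$ converges as $n\to\infty$.
\end{itemize}
Assumption (H2) says that the spin is the only leading odd scaling field: seen from afar, any odd observable acts as a multiple of it. One expects $\varepsilon(R)\sim1/R$, the next odd field being $\partial\sigma$. Assumption (H3) is the existence of the scaling limit. These are precise forms of standard scaling hypotheses, and we do not prove them. They concern only the original model and involve no value of $\omega$.

\begin{theorem}
Assume (H1) and (H2). There are positive constants $t_0$, $\delta_0$ and $C$ such that the following holds for $|\delta|\le\delta_0$ and $0<t\le t_0$.
\begin{itemize}
\item[(a)] If $w\le w_c$, the laws of $s^{(n)}$ converge to that of independent spins. At fixed $w$ and $t$, we have $\Gamma_n\asymp G^{2n}$ for $w<w_c$ and $\Gamma_n\asymp1/n$ for $w=w_c$.
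\item[(b)] If $w>w_c$, then for all large $n$ and all $x\neq0$,
\[
C^{-1}\delta\,|x|^{-2\Delta}\le\langle s_0^{(n)}s_x^{(n)}\rangle\le C\delta\,|x|^{-2\Delta}\;.
\]
If (H3) also holds, the laws of $s^{(n)}$ converge to a critical fixed point of~(\ref{eq:kernel}), which does not depend on $t$.
\item[(c)] If $w>w_c$ and $\tilde t\in(0,t_0]$ differs from $t$, all limit points of
\[
-\frac1n\log_2\left|\Gamma_n(t)-\Gamma_n(\tilde t)\right|
\]
lie between $\omega_0(w)-C\delta^2$ and $\omega_0(w)+C\delta^2$.
\end{itemize}
\end{theorem}

By (c), at most one of these trajectories can approach the fixed point as $\mathcal O(2^{-yn})$ with $y>\omega_0+C\delta^2$. All of them are critical and have the spin-reversal and lattice symmetries.

The MCRG method presupposes that the approach to the fixed point is governed by the linearized transformation. Local averages along such trajectories then converge at least as fast as $2^{ny_{T2}}$, up to powers of $n$. Within the premises of the method, we therefore have
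\begin{equation}
-y_{T2}\le\omega_0(w)+\mathcal O\big((w-w_c)^2\big)\;,\qquad\omega_0(w)\approx7.0\,(w-w_c)\;.
\label{eq:bound}
\end{equation}
The right-hand side vanishes at $w_c$, whatever the value of $\omega$.

The proof occupies Secs.~\ref{sec:aver} and~\ref{sec:flow}. Throughout, $C$ denotes constants independent of $n$, $t$ and $\delta$.

\section{The averaging of odd observables}
\label{sec:aver}

We use two consequences of the Markov property. First, for distinct blocks $x_1,\dots,x_k$ and any Gibbs average $\mathbb E$ in a domain containing them,
\begin{equation}
\mathbb E\prod_i\left(O_i^{x_i}\right)^2\le\prod_i\|O_i\|^2\;.
\label{eq:prod}
\end{equation}
This follows by conditioning on the exterior of one block at a time. In particular, the norm of a product of observables in distinct subblocks of $\Lambda_{n+1}$ is at most the product of their norms.

Second, two cubes separated by at least one layer of sites are independent given their common exterior. Hence
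\begin{equation}
\left|\mathbb E\,O_1^xO_2^y\right|\le m_R(O_1)\,m_{R'}(O_2)\qquad\text{if }R+R'\le|x-y|-2\;,
\label{eq:two}
\end{equation}
provided that both cubes lie in the domain.

We also need a result of Li, Mei and Xia~\cite[Proposition~1.3]{LMX}. Let $\pi(R)=m_R(\sigma_0)$ be the magnetization at the center of a cube of radius $R$ with plus boundary conditions. They show that $\pi(R)^2\asymp\langle\sigma_0\sigma_{R\mathbf e}\rangle$ if
\[
\sum_{|x|\le R}\langle\sigma_0\sigma_x\rangle^2\le CR^3\langle\sigma_0\sigma_{R\mathbf e}\rangle^2\qquad(R\ge1)\;.
\]
This condition follows from (H1), since $4\Delta<3$. Thus
\begin{equation}
\pi(R)\le C(1+R)^{-\Delta}\;.
\label{eq:arm}
\end{equation}

Define $A:V_n\to V_{n+1}$ by $AO=2^{\Delta-3}\sum_{x\in\{0,1\}^3}O^x$, so that $A\varphi_n=\varphi_{n+1}$.

\begin{lemma}
\label{lem:av}
Let $\psi(R)=M_1(1+R)^{-\Delta}+M_2(1+R)^{-7/8}$ with $M_1,M_2\ge0$. If $\|O\|\le\psi(0)$ and $m_R(O)\le\psi(R)$ for all $R$, then
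\[
\|A^kO\|\le C\left(M_1+M_2\,2^{-k(7/8-\Delta)}\right).
\]
\end{lemma}

\begin{proof}
Put $\ell=2^k$. Then $A^kO=\ell^{\Delta-3}\sum_xO^x$, where $x\in\{0,\dots,\ell-1\}^3$. Let $d_x$ be the number of layers of blocks between $x$ and the exterior. For $r=|x-y|\ge2$, apply~(\ref{eq:two}) with the radii $\min(d_x,\lfloor r/2\rfloor-1)$ and $\min(d_y,\lfloor r/2\rfloor-1)$. Since $\psi(\lfloor r/2\rfloor-1)\le4\psi(r)$, we get
\[
\left|\langle O^xO^y\rangle^\xi_{\Lambda_{n+k}}\right|\le\big(\psi(d_x)+4\psi(r)\big)\big(\psi(d_y)+4\psi(r)\big)\;.
\]
For $r\le1$, the same bound follows from the Cauchy--Schwarz inequality.

The fraction of blocks with a given $d_x$ is at most $6/\ell$, and both exponents in $\psi$ are smaller than $1$. Therefore, the average of $\psi(d_x)$ over $x$ is at most $C\psi(\ell)$. For each $x$, the averages of $\psi(r)$ and $\psi(r)^2$ over $y$ are at most $C\psi(\ell)$ and $C\psi(\ell)^2$. Summation over $x$ and $y$ gives $\|A^kO\|^2\le C\ell^{2\Delta}\psi(\ell)^2$.
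\end{proof}

Taking $O=\sigma_0$ and using~(\ref{eq:arm}), we obtain $\|\varphi_n\|\le C$. For $R\ge1$, we also have $m_R(\varphi_n)\le2^{n\Delta}\pi(2^nR)$. Thus $m_R(\varphi_n)\le C(1+R)^{-\Delta}$ for all $R$. These bounds and (H1) give, uniformly in $n$,
\begin{equation}
Y_n(x)\equiv\langle\varphi_n^0\varphi_n^x\rangle\asymp|x|^{-2\Delta}\qquad(x\ne0)\;.
\label{eq:Y}
\end{equation}

\begin{lemma}
\label{lem:gap}
The functional $c_n$ is linear, and
\[
c_n(\varphi_n)=1\;,\qquad c_{n+1}(AO)=c_n(O)\;,\qquad|c_n(O)|\le C\|O\|\;.
\]
Moreover, $m_R(O)\le C(1+R)^{-\Delta}\|O\|$. There are a constant $\rho<1$ and norms $|\cdot|$ on the spaces $W_n=\ker c_n$ such that
\[
\|q\|\le|q|\le C\|q\|\;,\qquad|Aq|\le\rho|q|\;.
\]
\end{lemma}

\begin{proof}
Fix $n$, and surround $\Lambda_n$ and a distant site $y$ by cubes of radius about $|y|/4$. Conditional independence, (H2) and~(\ref{eq:arm}) give
\[
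\big\langle(O-c_n(O)\varphi_n)\,\sigma_y\big\rangle=o(|y|^{-2\Delta})\;.
\]
By (H1), $c_n(O)$ is therefore the limit of $\langle O\sigma_y\rangle/\langle\varphi_n\sigma_y\rangle$ as $|y|\to\infty$. In particular, it is linear in $O$.

Applied to single spins, this shows that $\langle\sigma_x\sigma_y\rangle/\langle\sigma_0\sigma_y\rangle$ has a positive limit. By translation invariance, the limit is a multiplicative function of $x\in\mathbb Z^3$. It is bounded by (H1), so it equals $1$. Consequently,
\begin{equation}
c_n(O)=2^{-n\Delta}\lim_{|y|\to\infty}\frac{\langle O\sigma_y\rangle}{\langle\sigma_0\sigma_y\rangle}\;,
\label{eq:c}
\end{equation}
and the limit is unchanged by translations of $O$. This proves the two identities.

The case $R=0$ of (H2) gives $|c_n(O)|\,m_0(\varphi_n)\le(1+\varepsilon(0))\|O\|$. By~(\ref{eq:two}) and~(\ref{eq:Y}), $m_0(\varphi_n)^2\ge Y_n(2\mathbf e)\ge1/C$. This bounds $c_n$, and (H2) then bounds $m_R(O)$.

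Let $q\in W_n$ and $\alpha>0$. By (H2), Lemma~\ref{lem:av} applies with $M_1=\alpha\|q\|$ and $M_2=C_\alpha\|q\|$. Choosing first $\alpha$ and then $k_0$, we obtain $\|A^{k_0}q\|\le\|q\|/2$, uniformly in $n$. Since $AW_n\subset W_{n+1}$, iteration gives $\|A^kq\|\le C\rho^k\|q\|$ with $\rho=2^{-1/k_0}$. We take $|q|=\sup_{k\ge0}\rho^{-k}\|A^kq\|$.
\end{proof}

For $O\in V_n$, we write $e_k(O)\in V_{n+1}$ for the polynomial $e_k$ of the eight translates $O^x$, $x\in\{0,1\}^3$.

\begin{lemma}
\label{lem:kappa}
The numbers $\kappa_n=-a_3\,c_{n+1}(e_3(\varphi_n))$ satisfy $0<\kappa_-\le\kappa_n\le\kappa_+$, uniformly in $n$ and in $w$ near $w_c$.
\end{lemma}

\begin{proof}
The upper bound follows from~(\ref{eq:prod}) and Lemma~\ref{lem:gap}. For the lower bound, we use the Griffiths inequality $\langle\sigma_i\sigma_j\sigma_k\sigma_y\rangle\ge\langle\sigma_i\sigma_j\rangle\langle\sigma_k\sigma_y\rangle$. Together with~(\ref{eq:c}), it gives
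\[
c_{n+1}\big(\varphi_n^x\varphi_n^{x'}\varphi_n^{x''}\big)\ge2^{-\Delta}Y_n(x-x')
\]
for distinct subblocks. It remains to use~(\ref{eq:Y}) and $a_3<0$.
\end{proof}

\section{The renormalization flow near the threshold}
\label{sec:flow}

Let $h_n\in V_n$ be the mean of $s_0^{(n)}$ at a fixed Ising configuration $\sigma$. At fixed $\sigma$, different block spins of one level depend on disjoint sets of random choices, so they are independent. Since $\Phi$ is multilinear, we have exactly
\begin{gather}
h_0=t\varphi_0\;,\qquad h_{n+1}=GAh_n+a_3e_3(h_n)+a_5e_5(h_n)+a_7e_7(h_n)\;,
\label{eq:h}\\
\Big\langle\prod_{x\in I}s_x^{(n)}\Big\rangle=\Big\langle\prod_{x\in I}h_n^x\Big\rangle\;.
\label{eq:corr}
\end{gather}
Thus no renormalized Hamiltonian is needed.

\paragraph{The recursion.}
We write
\[
h_n=u_n^{-1/2}f_n\;,\qquad f_n=\varphi_n+q_n/u_n\;,\qquad q_n\in W_n\;,
\]
starting from $u_0=t^{-2}$ and $q_0=0$. Let $PO=O-c_{n+1}(O)\varphi_{n+1}$ be the projection onto $W_{n+1}$, and put
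\[
E=a_3e_3(f_n)+u_n^{-1}a_5e_5(f_n)+u_n^{-2}a_7e_7(f_n)\;,\qquad\theta=G+c_{n+1}(E)/u_n\;.
\]
As long as $\theta>0$, Eq.~(\ref{eq:h}) is equivalent to
\begin{equation}
u_{n+1}=\theta^{-2}u_n\;,\qquad q_{n+1}=\theta^{-3}\,(GAq_n+PE)\;.
\label{eq:exact}
\end{equation}

Restrict $|\delta|$ so that $\rho G^{-2}\le\rho_1\equiv(1+\rho)/2$. The vectors $b_n=G^{-3}a_3Pe_3(\varphi_n)$ obey $|b_n|\le b$ for some constant $b$. Set $B=(b+1)/(1-\rho_1)$ and consider the convex region
\[
D=\{(u,q):\ u\ge u_*,\ |q|\le B\}\;.
\]
Below, $u_*$ is chosen large, and then $\delta_0$ small. The constants in our estimates do not grow in this process. We take $t_0=u_*^{-1/2}$.

By~(\ref{eq:prod}), the difference $E-a_3e_3(\varphi_n)$ is $\mathcal O(u^{-1})$ in $D$. Its derivatives with respect to $u$ and $q$ are $\mathcal O(u^{-2})$ and $\mathcal O(u^{-1})$, respectively. In particular, $\theta>1/2$. Expanding $\theta^{-2}$ and $\theta^{-3}$ in~(\ref{eq:exact}), we find
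\begin{align}
u_{n+1}&=G^{-2}u_n+2G^{-3}\kappa_n+F_n(u_n,q_n)\;,
\label{eq:u}\\
q_{n+1}&=G^{-2}Aq_n+b_n+H_n(u_n,q_n)\;.
\label{eq:q}
\end{align}
Uniformly in $n$, both remainders $\mathcal R=F_n,H_n$ satisfy
\begin{equation}
|\mathcal R|\le Cu^{-1}\;,\qquad|\partial_u\mathcal R|\le Cu^{-2}\;,\qquad|\partial_q\mathcal R|\le Cu^{-1}\;.
\label{eq:rem}
\end{equation}
The change to the variable $u$ has made the leading nonlinearity additive. This is why the unknown $\kappa_n$ will drop out of the exponent.

\paragraph{The size of the correlations.}
For large $u_*$ and small $\delta_0$, Lemma~\ref{lem:kappa} gives
\begin{equation}
G^{-2}u_n+\kappa_-\le u_{n+1}\le G^{-2}u_n+3\kappa_+\;,\qquad|q_{n+1}|\le\rho_1B+b+1=B\;.
\label{eq:sand}
\end{equation}
We require $(1-G^{-2})u_*\le\kappa_-/2$, so that $D$ is invariant. By~(\ref{eq:two}), (\ref{eq:Y}), (\ref{eq:corr}) and Lemma~\ref{lem:gap},
\begin{equation}
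\langle s_0^{(n)}s_x^{(n)}\rangle=u_n^{-1}\left[Y_n(x)+\mathcal O\big(u_n^{-1}|x|^{-2\Delta}\big)\right]\asymp u_n^{-1}|x|^{-2\Delta}\;.
\label{eq:ss}
\end{equation}
For $|x|=1$, the Cauchy--Schwarz inequality replaces~(\ref{eq:two}).

Eq.~(\ref{eq:sand}) gives $u_n\asymp G^{-2n}$ for $G<1$ and $u_n\asymp n$ for $G=1$. In both cases $\|h_n\|\to0$, so all correlations~(\ref{eq:corr}) with nonempty $I$ tend to zero. This proves (a).

For $G>1$, Eq.~(\ref{eq:sand}) shows that $u_n$ enters the interval
\[
J=\left[\frac{\kappa_-}{2(1-G^{-2})}\,,\ \frac{4\kappa_+}{1-G^{-2}}\right]
\]
after finitely many steps and then stays there. On $J$ we have $u\asymp1/\delta$, and~(\ref{eq:ss}) gives the bounds in (b).

\paragraph{The rate of approach.}
Let $\delta>0$. For two trajectories in $D$, put
\[
X_n=u_n-\tilde u_n\;,\qquad Q_n=q_n-\tilde q_n\;,\qquad v_n=\min(u_n,\tilde u_n)\;.
\]
Let $\rho_2=(1+\rho_1)/2$. For large $u_*$, the mean value theorem and~(\ref{eq:rem}) give
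\begin{align}
|X_{n+1}-G^{-2}X_n|&\le C_1\left(v_n^{-2}|X_n|+v_n^{-1}|Q_n|\right),
\label{eq:X}\\
|Q_{n+1}|&\le\rho_2|Q_n|+C_1v_n^{-2}|X_n|\;.
\label{eq:Q}
\end{align}
Set $M=2C_1/(1-\rho_2)$ and take $u_*\ge M$. For the trajectories started from $t\ne\tilde t$, we claim that
\begin{equation}
X_n\ne0\;,\qquad|Q_n|\le Mv_n^{-2}|X_n|\qquad\text{for all }n\;.
\label{eq:cone}
\end{equation}
This holds at $n=0$, where $Q_0=0$. If it holds at level $n$, then~(\ref{eq:X}) and~(\ref{eq:Q}) yield
\begin{equation}
\left|\frac{X_{n+1}}{X_n}-G^{-2}\right|\le2C_1v_n^{-2}\;,\qquad
|Q_{n+1}|\le\frac{1+\rho_2}{2}\,Mv_n^{-2}|X_n|\;.
\label{eq:ratio}
\end{equation}
By~(\ref{eq:sand}) and~(\ref{eq:ratio}), the ratios $v_{n+1}/v_n$ and $X_{n+1}/X_n$ are arbitrarily close to $1$ for large $u_*$ and small $\delta_0$. Since $(1+\rho_2)/2<1$, the claim holds at level $n+1$.

For large $n$ we have $v_n\asymp1/\delta$, and hence
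\begin{equation}
X_{n+1}/X_n=G^{-2}+\mathcal O(\delta^2)\;.
\label{eq:rate}
\end{equation}
Regarded as a function of $(u,q)$, the correlation $\Gamma_n=u^{-1}\langle f_n^0f_n^{\mathbf e}\rangle$ satisfies
\[
\partial_u\Gamma_n=-Y_n(\mathbf e)\,u^{-2}+\mathcal O(u^{-3})\;,\qquad\partial_q\Gamma_n=\mathcal O(u^{-2})\;.
\]
We integrate along the segment joining the two trajectories and use~(\ref{eq:Y}) and~(\ref{eq:cone}). For large $n$, this gives $|\Gamma_n(t)-\Gamma_n(\tilde t)|\asymp\delta^2|X_n|$. Now~(\ref{eq:rate}) proves (c).

\paragraph{The fixed point.}
Consider any two trajectories in $D$ with $u_n,\tilde u_n\in J$. Adding~(\ref{eq:X}) and~(\ref{eq:Q}), and using $G^{-2}=1-2\delta+\mathcal O(\delta^2)$, we obtain
\begin{equation}
|X_{n+1}|+|Q_{n+1}|\le(1-\delta)\big(|X_n|+|Q_n|\big)\;.
\label{eq:contr}
\end{equation}
Fix $\bar u\in J$. Compare the actual trajectory with the solution of~(\ref{eq:exact}) started from $(\bar u,0)$ at a large level $m$. After $k$ steps, the function $h$ of the latter is a multilinear polynomial in translates of $\varphi_m$. Its coefficients depend neither on $m$ nor on $t$. By (H3), its correlations~(\ref{eq:corr}) converge as $m\to\infty$ at fixed $k$.

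By~(\ref{eq:prod}) and~(\ref{eq:contr}), they differ from the actual correlations at level $m+k$ by at most $C_{I,\delta}(1-\delta)^k$, uniformly in large $m$. Since $k$ is arbitrary, the actual correlations converge to limits independent of $t$.

Finally, by~(\ref{eq:Phi}), each correlation at level $n+1$ is a fixed finite linear combination of correlations at level $n$. The limiting law is therefore a fixed point. It inherits the bounds in (b), which completes the proof of the theorem.\hfill$\square$

\section{The exact flow in the large-$N$ limit}
\label{sec:largeN}

The theorem covers only a neighborhood of $w_c$. To test~(\ref{eq:omega0}) further away, we solve the same problem for the critical 3D $O(N)$ model at $N=\infty$, where $\Delta=1/2$ and $\omega=1$. We use the standard fact that scalar products of spins do not fluctuate in this limit. Block-spin transformations at large $N$ were studied in~\cite{HS}.

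The spins are now unit vectors, and the kernel is proportional to $\exp(Nw\,s'\cdot S)$. For $N=1$, this is~(\ref{eq:kernel}). The component $r$ of $s'$ along $S$ maximizes $w|S|r+\frac12\ln(1-r^2)$, so that $r=w|S|(1-r^2)$. Writing $\gamma=r/|S|$ and $|S|^2=8+z$, we have
\begin{equation}
\frac1w=\frac1\gamma-\gamma\,(8+z)\;.
\label{eq:gamma}
\end{equation}

The transverse parts of the new spins are independent random vectors and do not contribute to scalar products between different sites. Thus $s'_x\cdot s'_y=\gamma^2S_x\cdot S_y$ for $x\ne y$. By induction, the correlation at level $n$ is a multiple of $Y_n(x)$ for $x\neq0$, say $Z_nY_n(x)$, with
\[
Z_{n+1}=Z_n\,\gamma(z_n)^2/\gamma_c^2\;,\qquad\gamma_c=2^{\Delta-3}=\sqrt2/8\;.
\]
Here $z_n=k_nZ_n$, where $k_n$ is the sum of $Y_n(x-x')$ over ordered pairs of distinct sites of a block. The microscopic correlation is proportional to the lattice Green function, so $k_n$ has a positive limit. Therefore
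\[
z_{n+1}=\frac{k_{n+1}}{k_n}\,\mathcal F(z_n)\;,\qquad\mathcal F(z)=z\,\gamma(z)^2/\gamma_c^2\;,\qquad\frac{k_{n+1}}{k_n}\to1\;.
\]

As in the Ising case, let $g=8\gamma(0)$ be the gain for uncorrelated spins, and let $G=2^{-\Delta}g$. Eq.~(\ref{eq:gamma}) gives $\gamma_c/w=1/G-G/4$, so $G$ increases to $2$ as $w\to\infty$.

Since $r$ is nondecreasing and $\gamma$ is decreasing in $z$, the function $\mathcal F=(r^2-8\gamma^2)/\gamma_c^2$ is increasing. The ratio $\mathcal F(z)/z$ decreases from $G^2$ to $0$. For $G>1$, there is thus a unique positive fixed point, at which $\gamma=\gamma_c$. It attracts all positive trajectories, including the usual one without initial noise. Comparison with the maps $(1\pm\alpha)\mathcal F$, for small $\alpha$, shows that the factor $k_{n+1}/k_n$ does not change this conclusion.

The difference between two trajectories shrinks asymptotically by the factor $\lambda=\mathcal F'=1+2z\gamma'/\gamma$. From~(\ref{eq:gamma}),
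\[
\gamma'=-\frac{\gamma^2}{2/\gamma-1/w}\;,\qquad z\gamma=\frac1\gamma-\frac1w-8\gamma\;.
\]
Hence
\begin{equation}
\lambda=\frac{1/w+16\gamma_c}{2/\gamma_c-1/w}
=\frac{4+2G-G^2}{G^2+8G-4}
=\frac1{G^2}\left[1+\frac{(G-1)^2(4-G^2)}{G^2+8G-4}\right].
\label{eq:lambda}
\end{equation}
The exact exponent $\omega_\infty(G)=-\log_2\lambda$ has the form found in the theorem. It equals $2\log_2G$ at both ends of the range $1\le G\le2$. The fraction in the square brackets has its maximum, about $0.046$, near $G=1.6$. The two exponents therefore always differ by less than $0.07$. For $1<G<1.44$, the exponent $\omega_\infty$ is smaller than the physical value $\omega=1$.

\section{A comparison with the MCRG data}
\label{sec:comp}

Values of~(\ref{eq:omega0}) and~(\ref{eq:lambda}) are collected in Tab.~\ref{tab1}. The only numerical input is $\Delta$.

\begin{table}[ht]
\caption{The gain $g$, the ratio $G$ and the leading-order exponent $\omega_0$ of the 3D Ising model depending on $w$. The last column is the exact large-$N$ exponent at the same value of $G$.}
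\label{tab1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$w$ & $g$ & $G$ & $\omega_0$ & $\omega_\infty(G)$\\
\hline
$w_c$ & 1.4321 & 1 & 0 & 0\\
0.26 & 1.5025 & 1.049 & 0.138 & 0.137\\
0.30 & 1.6159 & 1.128 & 0.348 & 0.338\\
0.35 & 1.7295 & 1.208 & 0.544 & 0.522\\
0.40 & 1.8187 & 1.270 & 0.689 & 0.658\\
0.4314 & 1.8649 & 1.302 & 0.762 & 0.725\\
0.555 & 1.9947 & 1.393 & 0.956 & 0.906\\
$\infty$ & 2.1875 & 1.527 & 1.222 & 1.160\\
\hline
\end{tabular}
\end{center}
\end{table}

The estimates $0.75(5)$~\cite{Ron} and $0.741(21)$~\cite{KM} both come from data at $w=0.4314$, a value tuned for the thermal eigenvalue. There we find $\omega_0=0.762$, and $0.725$ if the large-$N$ form of the higher-order terms is used. Both numbers agree with both estimates. This suggests that the measured eigenvalue belongs to the mode constructed here, possibly mixed with the nearby physical one.

This identification is not proved, for the following reasons.
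\begin{enumerate}
\item The value $w=0.4314$ corresponds to $\delta=0.30$, and we have not estimated $\delta_0$. The number $0.762$ is an extrapolation, supported by Sec.~\ref{sec:largeN}, and has no controlled error bar.
\item The simulations start from $t=1$. For the Ising model, we have not shown that this start leads to the same fixed point as $t\le t_0$.
\item The simulations keep finitely many operators, whereas~(\ref{eq:bound}) refers to the full transformation.
\end{enumerate}
Moreover, $\omega_0=1.22$ for the majority rule. Our formula therefore does not explain the estimate $0.7$ of~\cite{Gupta}.

\section{Discussion and outlook}
\label{sec:discussion}

Under (H1)--(H3), the transformation~(\ref{eq:kernel}) has critical Ising fixed points that are approached with an arbitrarily small exponent. The slow mode adjusts the normalization of the block spin. It is excited by changing $t$, which leaves the Ising configurations untouched. It therefore has no effect on the susceptibility or the cumulants measured in MC simulations. This has two consequences for the comparison in~\cite{KM}.
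\begin{itemize}
\item More blocking steps, more operators and a more accurate $\beta_c$ cannot by themselves turn $-y_{T2}$ into $\omega$, since our result already refers to the limit in which all these errors vanish. An MCRG value below $0.83$ is compatible with the bootstrap. It cannot confirm a low MC estimate unless it is shown to be independent of the blocking rule.
\item The explanation can be tested, because a physical exponent does not depend on $w$. If our extrapolation is adequate, $-y_{T2}$ should follow approximately $\min\{\omega,\omega_0(w)\}$. It should be near $0.35$ at $w=0.30$, near $0.54$ at $w=0.35$, and reach $0.83$ only for $w\gtrsim0.47$. The value $w=0.555$, used in~\cite{Ron} for the odd sector, would then be more suitable for estimating $\omega$.
\end{itemize}

A simpler test needs no eigenvalue analysis. One can block the same configurations with two values of $t$ and measure the decay of $\Gamma_n(t)-\Gamma_n(\tilde t)$. On the analytical side, the main open tasks are to prove (H2) and to calculate the $\mathcal O(\delta^2)$ term from the correlation functions of the 3D Ising conformal field theory.

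\end{document}
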